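# Exact bounds vs variational and accessible soliton approximations in highly nonlocal media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the exact fundamental soliton of a (2+1)-dimensional highly nonlocal medium from both sides, and so determine the errors of the variational and accessible soliton approximations without simulations. In the thick-cell limit, in units of the variational values, the exact amplitude lies between 1.035 and 1.049, the rms width between 1.004 and 1.012, and the period of small oscillations between 1.025 and 1.057. The accessible soliton gives 1.414, 0.707 and 0.5. We also find the large-power propagation constant in any convex cell, and a closed-form beam whose energy error is at least 17 times smaller than that of the Gaussian. The proofs rest on a comparison principle and on a hidden convexity of the Hamiltonian. The latter survives the addition of a Kerr term and a trap, and proves a uniqueness conjecture of Guo, Liang and Li.

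## I. Introduction

A light beam can cancel its own diffraction by writing a waveguide into the medium it crosses. In thermal media and nematic liquid crystals the index change spreads by diffusion, so the waveguide is much wider than the beam. The profile of the resulting soliton is not known in closed form, and analytical work depends on approximations.

The accessible soliton (AS) of Snyder and Mitchell replaces the waveguide by a parabola [1,2]. Aleksić *et al.* developed a Gaussian variational approach (VA) [3] and compared the two [4]. Their VA width and period exceed the AS values by factors of $\sqrt2$ and 2, and their simulations favor VA. The comparison was later extended to other dimensions [5], and corrected parabolic models were proposed [6] and disputed [7]. Perturbative corrections to the Gaussian are also available [8]. To our knowledge, none of these approximations has a proved error bound.

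In mathematics the thick-cell model is called the planar Schrödinger–Newton equation. Its ground state exists and is unique [9,10] and nondegenerate [11], but its constants are known from numerical integration. The best explicit lower bound on its energy that we know of combines the logarithmic Sobolev and Hardy–Littlewood–Sobolev inequalities [10,12]. For energy bounds in three dimensions, see [13]. With a Kerr term and a logarithmic trap added, uniqueness of the ground state was proved near the critical power and conjectured for all subcritical powers [14].

Here we enclose the soliton profile pointwise and deduce intervals for its amplitude, width, period and propagation constant. Each interval excludes both approximations. We use the model of [4],

$$2i\frac{\partial E}{\partial z}+\Delta E+\vartheta E=0,\qquad 2\Delta\vartheta+|E|^2=0,\tag{1}$$

where the field $E$ and the response $\vartheta$ vanish on the wall of the cell. At power $P=\int|E|^2$, the VA width, amplitude and period are

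$$R_V=4\sqrt{\pi/P},\qquad A_V=\sqrt{P/(\pi R_V^2)},\qquad \Lambda_V=\sqrt2\,\pi R_V^2 .$$

Put $\mathbf r=R_V\xi$, $z=R_V^2\zeta$ and $E=\sqrt P\,u/R_V$. In the thick-cell limit, up to a uniform phase, Eq. (1) becomes

$$iu_\zeta=-\tfrac12\Delta u+Vu,\qquad V=2\ln|\xi|*|u|^2,\qquad \int|u|^2=1,\tag{2}$$

with the Hamiltonian

$$H=K+W,\qquad K=\tfrac12\int|\nabla u|^2,\qquad W=\iint\ln|\xi-\xi'|\,|u(\xi)|^2|u(\xi')|^2 .$$

We take one result from [10]. Among normalized $u\in H^1(\mathbb R^2)$ with $\int\ln(1+|\xi|)|u|^2<\infty$, the Hamiltonian has a minimizer $u_*$, unique up to translation and phase. It is positive, radially decreasing and exponentially decaying. The exact soliton is $u_*e^{-i\epsilon\zeta}$, with $\epsilon=2H_*-K_*$. We return to the finite cell in Sec. V.

## II. Comparison approach

We describe a radial beam by $s=|\xi|^2$ and $\rho(s)=\pi u^2$, so that $\int_0^\infty\rho\,ds=1$. A prime denotes $d/ds$, and $\langle f\rangle=\int f\rho\,ds$. Define

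$$m=\int_0^s\rho\,ds,\quad w=-\frac{\rho'}{\rho},\quad a=sw,\quad U=\frac{\Delta u}{2u}=\frac{sw^2}2-a',\quad F=sU'.$$

By a *profile* we mean a smooth positive normalized $\rho$ for which $\rho$ and $s\rho w^2$ decay faster than any power, while $U$ and $F$ grow at most polynomially.

The function $F$ measures the force needed to guide the beam. The enclosed power $m=sV'$ measures the force that the beam induces. The soliton is a profile with $F=m$. Differentiating $U$ gives

$$(\rho a')'=-\rho\left(\frac Fs+\frac{w^2}2\right).\tag{3}$$

Since $\rho a'\to0$ at infinity, $F\ge0$ implies $a'>0$. Then $w>0$, and $m$ is concave.

We first show that a stronger guide has a narrower mode:

$$F_1\ge F_2\quad\Longrightarrow\quad w_1\ge w_2\ \text{ and }\ m_1\ge m_2.\tag{4}$$

This is a Sturm comparison. The Wronskian $\sqrt{\rho_1\rho_2}\,(a_1-a_2)$ vanishes at $0$ and $\infty$, and its derivative is $-\sqrt{\rho_1\rho_2}\,(U_1-U_2)$. Because $U_1-U_2$ is nondecreasing, the derivative can change sign only from plus to minus. Hence the Wronskian is nonnegative and $w_1\ge w_2$. Thus $\rho_1/\rho_2$ is nonincreasing, and the equal normalizations give $m_1\ge m_2$.

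Now call a profile *narrow* if $F\ge m$ everywhere, and *wide* if $F\le m$ everywhere. The nonlinear comparison principle is

$$\rho_1\text{ narrow},\ \rho_2\text{ wide}\quad\Longrightarrow\quad w_1\ge w_2\ \text{ and }\ m_1\ge m_2.\tag{5}$$

We prove it by scaling, in the spirit of Krasnosel'skii's theory of concave operators [15]. The ratio $m_2/m_1$ is bounded, so some $\kappa\ge1$ satisfies $\kappa m_1(\kappa s)\ge m_2(s)$ for all $s$. The compressed profile $\kappa\rho_1(\kappa s)$ has guiding force $\kappa F_1(\kappa s)\ge F_2(s)$. By (4),

$$\kappa w_1(\kappa s)\ge w_2(s),\qquad m_1(\kappa s)\ge m_2(s).$$

Concavity gives $\sqrt\kappa\,m_1(\sqrt\kappa s)\ge m_1(\kappa s)$, so $\kappa$ may be replaced by $\sqrt\kappa$. Repeating this step sends $\kappa$ to 1 and proves (5).

The soliton is both narrow and wide, so every narrow–wide pair encloses it. The enclosure can be tightened indefinitely. Let $\rho^{(n+1)}$ be the fundamental mode of the guide written by $\rho^{(n)}$, so that $F^{(n+1)}=m^{(n)}$. By (4), this step preserves narrowness and wideness. The scaling argument, applied against $m_*$ from both sides, gives for any starting profile some $\kappa\ge1$ such that

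$$\kappa_n^{-1}w_*(s/\kappa_n)\le w^{(n+1)}(s)\le\kappa_nw_*(\kappa_ns),\qquad \kappa_n=\kappa^{2^{-n}}.$$

The principle also explains the bias of AS. The Gaussian $\rho=e^{-s/\sigma}/\sigma$ has $F=s/(2\sigma^2)$ and $m=1-e^{-s/\sigma}$. AS equates their slopes on the axis, which gives $\sigma=1/2$. Then $F>m$ at every other point, so AS must be too narrow. VA imposes $\langle F\rangle=\langle m\rangle$, which gives $\sigma=1$.

We now construct a much closer pair. All special-function values below are exponential integrals $\mathrm E_p(b)=\int_1^\infty t^{-p}e^{-bt}dt$. Their continued fraction [16] can be written

$$e^b\mathrm E_p(b)=\frac1{D_0},\qquad D_n=b+p+2n-\frac{(n+1)(p+n)}{D_{n+1}},\qquad b+n<D_n<b+p+2n.\tag{6}$$

Starting from the two bounds on $D_{10}$ encloses every value we need to the quoted accuracy.

For the wide profile take $c_+=21/5$, $\tau=(1+s/c_+)^{-1/2}$ and $\ell=9(1/\tau-1)$, and set

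$$\rho_+=\tfrac{15}{14}\tau e^{-\ell},\qquad m_+=1-e^{-\ell},\qquad s=\tfrac{14}{15}\left(\ell+\tfrac1{18}\ell^2\right).\tag{7}$$

Using $\tau'=-\tau^3/(2c_+)$, one finds

$$w_+=\frac{9\tau+\tau^2}{2c_+},\quad a_+'=\frac{9\tau+9\tau^3+2\tau^4}{4c_+},\quad F_+=\frac{(1-\tau^2)(40\tau^2+27\tau^3+5\tau^4)}{4c_+}.$$

The derivative $d^2F_+/dm_+^2$ has the sign of

$$-720-489\tau+1584\tau^2+515\tau^3-540\tau^4-210\tau^5 .$$

By Descartes' rule this polynomial has at most two positive roots. One lies in $(0.84,0.9)$ and the other exceeds 1. Hence $F_+-m_+$, as a function of $m_+$, is first convex and then concave. The concave part lies within $m_+>1-e^{-1}$ and contains the point $\tau=0.84$.

At that point $m_+=0.8199\ldots$, the function is below $-0.00125$, and its slope lies in $(-0.0054,0)$. The tangent therefore bounds the concave part by $-0.00125+0.19\times0.0054<0$. The convex part starts at zero and ends at a negative value. Thus $F_+\le m_+$ everywhere.

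For the narrow profile take $c_-=4.357$, $\eta=s/c_-$ and $X=1+\eta$, and set

$$\rho_-=\frac Z{c_-}X^{-10/3}e^{-2\eta},\qquad \frac1Z=e^2\mathrm E_{10/3}(2).\tag{8}$$

Equation (6) gives $4.7940<Z<4.7941$. Here

$$w_-=\frac1{c_-}\left(2+\frac{10}{3X}\right),\qquad \frac{F_-}s=\frac1{c_-^2}\left(2+\frac{10}{9X^2}+\frac{160}{9X^3}\right),$$

$$F_-''+w_-F_-'=\frac{4\,(2-5\eta+35\eta^2+435\eta^3+180\eta^4+27\eta^5)}{27c_-^3X^5}>0 .$$

So $F_-'/\rho_-$ increases from its initial value $188/(9c_-Z)>1$. Integration gives $F_-\ge m_-$.

By (5), at every $s$,

$$w_+\le w_*\le w_-,\qquad m_+\le m_*\le m_-.\tag{9}$$

We can also compare the beams at equal enclosed power $m$, using $ds/dm=1/\rho$ and $d\rho/dm=-w$. Equation (9) gives $s_-\le s_*\le s_+$. Since $w_\pm$ decrease with $s$, the ordering of the $w$'s persists at equal $m$. Integrating from $m=1$, where $\rho=0$, yields

$$\rho_+(m)\le\rho_*(m)\le\rho_-(m).\tag{10}$$

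At $m=0$ this bounds $\rho_*(0)=A^2/A_V^2$ between $15/14$ and $Z/c_-$. The exact amplitude therefore satisfies

$$\boxed{1.035<A/A_V<1.049.}\tag{11}$$

## III. Complementary variational approach

VA bounds the energy only from above. To bound it from below we keep $m$ as the independent variable. By Newton's theorem,

$$K=\frac12\int_0^1s\left(\frac{d\rho}{dm}\right)^2dm=\int_0^1\frac{a^2}{2s}\,dm,\qquad W=\int_0^1m\ln s\,dm .$$

The same variable is known to simplify the one-dimensional Fisher information [17]. In the plane, $1/s=(\int_0^m dm/\rho)^{-1}$ is a concave functional of $\rho(m)$. Both $K$ and $W$ are therefore convex, although the medium is focusing.

We use this convexity through an exact identity. For two profiles $\rho,\rho_0$ evaluated at the same $m$, and any constant $g$,

$$\begin{aligned}\frac{a^2}{2s}-g\rho={}&\frac{(a-a_0)^2}{2s}+\frac{\Pi\,(s\rho-s_0\rho_0)^2}{\rho_0^2\,\rho s^2}+\frac{s_0(F_0+2gs_0\rho_0')}{s}\\&+\frac d{dm}\left(\frac{s_0^2\Pi}s-a_0\rho\right),\qquad \Pi=\rho_0a_0'-g\rho_0^2 .\end{aligned}\tag{12}$$

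Primes on the reference profile mean $d/ds_0$. To verify (12), expand the squares and use (3) in the form $\Pi'=-\rho_0(F_0/s_0+2g\rho_0'+w_0^2/2)$.

The total derivative contributes nothing on integration. Its argument vanishes at $m=0$, and $s_0^2\Pi\to0$ as $m\to1$. The Cauchy–Schwarz inequality applied to $\rho=\int_m^1w\,dm$ gives $\rho^2\le2K(1-m)/s$. Since $\int a_0^2\,dm<\infty$, it follows that $a_0\rho\to0$ along a sequence $m\to1$. This suffices, because the other three terms are nonnegative in every use below.

Take $g=0$ and $F_0\ge0$, so that $\Pi>0$. Then

$$K[\rho]\ge\int_0^1\frac{s_0F_0}s\,dm,\qquad\text{with equality for }\rho=\rho_0 .\tag{13}$$

In particular $K_*=\int m\,dm=1/2$, which is the virial relation. Adding $W$ and minimizing the integrand over $s$ gives

$$\int_0^1m\left(1+\ln\frac{s_0F_0}m\right)dm\ \le\ H_*\ \le\ H[\rho_0].\tag{14}$$

Every trial profile with $F_0>0$ off the axis thus bounds the energy from both sides. Both bounds are attained at the soliton.

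For the profile (7),

$$s_+F_+=\tfrac14(1-\tau^2)^2(40+27\tau+5\tau^2)\ge\frac{8\ell^2(1+\ell/18)^2(1+107\ell/1296)^2}{9(1+\ell/9)^6}.$$

The required integrals are $\int m\ln\ell\,dm=(\ln2-\gamma)/2$, where $\gamma$ is Euler's constant, and

$$J(b)=\int_0^1m\ln(1+\ell/b)\,dm=e^b\mathrm E_1(b)-\tfrac12e^{2b}\mathrm E_1(2b).$$

From (6), to within $10^{-7}$, $J(9)=0.0744795$, $J(18)=0.0392420$ and $J(1296/107)=0.0568071$. Hence

$$H_*\ge\tfrac34+\tfrac12\ln\tfrac89+\ln2-\gamma+2J(18)+2J(\tfrac{1296}{107})-6J(9)>0.55226 .$$

For the upper bound we use $2K=\langle a'\rangle$ and $\langle\tau^n\rangle_+=9e^9\mathrm E_n(9)$, which give $2K_+=0.979903$. Rescaling $s$ by this factor produces the beam

$$|E|^2\propto\tau e^{-9/\tau},\qquad \tau=\left(1+\frac{r^2}{cR_V^2}\right)^{-1/2},\qquad c=2K_+c_+\approx4.116 .\tag{15}$$

Its energy is $\frac12+\frac12\ln(28K_+/15)+\frac12(\ln2-\gamma)+J(18)<0.55257$. Therefore

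$$\boxed{0.55226<H_*<0.55257,\qquad 0.6045<\epsilon<0.6052.}\tag{16}$$

The Gaussian has $H=0.55797$, so (15) reduces its energy error at least 17-fold. The earlier lower bound [10,12] is $H_*\ge1/2$, so the rigorous interval shrinks more than 180-fold. As a check, (16) gives $46.00<8\pi e^\epsilon<46.04$, and the numerical value reported in [10] is 46.03.

We next bound the rms width $R$, defined by $R^2/R_V^2=\langle s\rangle_*$. By (10), $s_+-s_*$ and $s_*-s_-$ are nondecreasing in $m$, whereas $m/s_+$ and $F_-/s_-$ decrease. Apply (13) with $(\rho,\rho_0)=(\rho_+,\rho_*)$ and with $(\rho_*,\rho_-)$, and then Chebyshev's integral inequality:

$$\tfrac12-K_+\le\int_0^1\frac m{s_+}(s_+-s_*)\,dm\le\big(\langle s\rangle_+-\langle s\rangle_*\big)\int_0^1\frac m{s_+}\,dm,$$

$$K_--\tfrac12\le\int_0^1\frac{F_-}{s_-}(s_*-s_-)\,dm\le\big(\langle s\rangle_*-\langle s\rangle_-\big)\langle F/s\rangle_- .$$

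In the first line $\langle s\rangle_+=28/27$, and the last integral is at most $\frac{15}{14}\ln2$ because $s_+\ge14\ell/15$. Thus $\langle s\rangle_*<1.0236$.

For the second line, integration by parts in (8) gives

$$\langle s\rangle_-=\frac{c_-}2\left(Z-\frac{13}3\right)>1.00356,\qquad 2K_-=\frac{38+4Z}{13c_-}>1.00944 .$$

Integrating (3) and using $\langle w^2\rangle\ge\langle w\rangle^2=\rho(0)^2$ gives $2\langle F/s\rangle_-\le Z(32/3-Z)/c_-^2<1.4831$. Thus $\langle s\rangle_*>1.0099$, and

$$\boxed{1.004<R/R_V<1.012.}\tag{17}$$

The constant $g$ in (12) accommodates a Kerr nonlinearity, since $\pi\int|u|^4=\int\rho\,dm$. Consider

$$\tilde H=K+\int_0^1\big[\lambda m\ln s+v(s)-g\rho\big]dm,\qquad v=\tfrac12\ln(1+s),\quad\lambda>0 .$$

With $\lambda=N/4$ and $g=N/(4\pi)$, this is the energy per unit power of Guo, Liang and Li at power $N$. They proved that minimizers exist exactly when $N$ is below the Townes power, and conjectured that the positive minimizer is unique for every such $N$ [14].

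Symmetric decreasing rearrangement preserves the Kerr term and does not increase $K$ or $W$. It strictly lowers the trap term unless the beam is already symmetric decreasing [10,18]. Every positive minimizer is therefore radial. It is smooth and decays exponentially because its potential tends to infinity, so it is a profile $\rho_0$.

Its stationary equation reads $F_0+2gs_0\rho_0'=\lambda m+s_0v'(s_0)$. This gives $\Pi'<0$, and hence $\Pi>0$. By (12),

$$\tilde H[\rho]\ge\int_0^1\left[\frac{\lambda ms_0+s_0^2v'(s_0)}s+\lambda m\ln s+v(s)\right]dm,$$

with equality at $\rho=\rho_0$. Since $\lambda ms+s^2v'(s)$ increases strictly with $s$, the integrand has its only minimum at $s=s_0$. Every other profile thus has strictly larger energy, which proves the conjecture. For related recent work on the purely local equation in a trap, see [19].

## IV. Small oscillations

In this section unmarked quantities and averages refer to the exact soliton. Substitute $(u_*+\alpha+i\beta)e^{-i\epsilon\zeta}$ into (2) and linearize. This gives $\alpha_\zeta=L_0\beta$ and $\beta_\zeta=-L_1\alpha$, where

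$$L_0=-\tfrac12\Delta+V-\epsilon,\qquad L_1\alpha=L_0\alpha+4u_*\big[\ln|\xi|*(u_*\alpha)\big].$$

The spectrum is discrete because $V\to\infty$. The breathing frequency $\omega$ is the lowest nonzero radial frequency. It has the standard characterization [20]

$$\omega^2=\min\frac{(\alpha,L_1\alpha)}{(\alpha,L_0^{-1}\alpha)},\qquad \alpha\text{ radial},\quad \alpha\perp u_* .$$

With $\nu=\omega^2/4$, the period satisfies $\Lambda/\Lambda_V=(2\nu)^{-1/2}$.

As in the theory of stellar pulsation [21], we describe the perturbation by a relative radial displacement $f(s)$. Write $\alpha=-qu_*$ with $q=(s\rho f)'/\rho$. The equation $L_0(u_*\theta)=\alpha$ is solved by $\theta'=f/2$. Using Newton's theorem for the nonlocal term, we get

$$(\alpha,L_0^{-1}\alpha)=\tfrac12\langle sf^2\rangle,\qquad(\alpha,L_1\alpha)=2\langle sq'^2-s\rho f^2\rangle .$$

Now $q'=sf''+(2-a)f'-a'f$ and $(s^2\rho)'=s\rho(2-a)$. Integration by parts gives

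$$\langle sq'^2\rangle=\langle s^3f''^2+3s^2a'f'^2\rangle+\int\big[s\rho a'^2-(s^2\rho a'')'\big]f^2ds .$$

For the soliton, (3) reads $sa''=aa'-a^2/(2s)-m$. Differentiating it shows that the square bracket equals $\rho(m+s\rho)$. Therefore

$$\nu=\min_f\frac{\langle s^3f''^2+3s^2a'f'^2+mf^2\rangle}{\langle sf^2\rangle}.\tag{18}$$

The VA value $\nu=1/2$ corresponds to a constant $f$ and a Gaussian beam.

For an upper bound take $f=1+s/10$. Multiplying (3) by $s^3$ and integrating gives $3\langle s^2a'\rangle=\langle ms^2\rangle+\frac12\langle sa^2\rangle$. Integration by parts gives $\langle sa^2\rangle=\langle s^2a'\rangle+4\langle s\rangle$. Hence $\langle s^2a'\rangle=\frac25\langle ms^2\rangle+\frac45\langle s\rangle$.

The numerator of (18) minus $0.4755$ times its denominator is then

$$\int_0^1\big[m-0.2515s-0.0731s^2-0.004755s^3-(1-m)(0.2s+0.022s^2)\big]dm.\tag{19}$$

The integrand decreases with $s$, so replacing $s_*$ by $s_-$ bounds it from above. The moments of (8) obey

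$$2\langle\eta^{n+1}\rangle_-=n\langle\eta^{n-1}\rangle_-+(n-\tfrac{13}3)\langle\eta^n\rangle_-,\qquad n\ge1,$$

so $\langle s\rangle_->1.0035$, $\langle s^2\rangle_->2.202$ and $\langle s^3\rangle_->7.84$.

Also $\rho_-$ is convex in $m$, so $\rho_-\le1.101(1-m)$ and $s_-\ge-\ln(1-m)/1.101$. The last product in (19) therefore integrates to more than $0.0499$. Altogether (19) is below $-0.0005$, and $\nu<0.4755$.

For a lower bound we first compare $a'$ with $a_+'$. By (3),

$$\big[\rho(a'-a_+')\big]'=-\rho\left[\frac{m-F_+}s+(w-w_+)\left(\frac{w+w_+}2-a_+'\right)\right].$$

The right-hand side is nonpositive, by (9), $F_+\le m_+$ and $a_+'\le w_+$. Since $\rho(a'-a_+')$ vanishes at infinity, $a'\ge a_+'$.

It suffices to treat smooth $f$ vanishing for large $s$, because the corresponding $\alpha$ are dense in the form domain. With $\tau$ and $\ell$ as in (7), let $\psi=2\tau(1-\tau)/c_+\ge0$. Use $f''^2\ge2\psi f'f''-\psi^2f'^2$, integrate by parts, and insert $w\ge w_+$ and $a'\ge a_+'$. The result is

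$$\langle s^3f''^2+3s^2a'f'^2\rangle\ge\langle Sf'^2\rangle,$$

$$S=3s^2a_+'+s^3\psi(w_+-\psi)-(s^3\psi)'=\frac{s^2Q}{4c_+},\qquad Q=20+7\tau-24\tau^2+23\tau^3+34\tau^4 .$$

Next put

$$k=\frac{ds}{d\ell}=\frac{2s}{(1+\tau)\ell},\qquad\chi=\tfrac9{17}(\ell-1+e^{-\ell})+\tfrac4{153}\ell^2\ge0 .$$

We claim that $S\ge9k^2\chi$. From $e^\ell\ge1+\ell+\ell^2/2$,

$$\frac{\ell-1+e^{-\ell}}{\ell^2}\le\frac{\tau(9-8\tau)}{81-144\tau+65\tau^2}.$$

Since $16c_+/17<4$, the claim follows if

$$\big[(1+\tau)^2Q-16\big](81-144\tau+65\tau^2)-324\tau(9-8\tau)\ge0 .$$

This polynomial equals

$$\begin{aligned}&(18-3\tau-73\tau^2+11\tau^3+47\tau^4)^2+\tau(4-5\tau)^2(25+32\tau)\\&\quad+\tau(23+\tau-22\tau^2+23\tau^3+25\tau^4+31\tau^5-15\tau^6+\tau^7),\end{aligned}$$

and each of the three terms is nonnegative on $[0,1]$.

Finally, expand $\chi(3kf'-f/3)^2\ge0$, integrate by parts, and use $wk\ge w_+k=1+k'$:

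$$\begin{aligned}\langle Sf'^2\rangle&\ge\big\langle[wk\chi-(k\chi)'-\chi/9]f^2\big\rangle\\&\ge\left\langle\left(\frac89\chi-\frac{d\chi}{d\ell}\right)f^2\right\rangle=\left\langle\left(\frac{160}{357}s-m_+\right)f^2\right\rangle .\end{aligned}$$

As $m\ge m_+$, Eq. (18) gives $\nu\ge160/357$. Together with $\nu<0.4755$, this yields

$$\boxed{1.025<\Lambda/\Lambda_V<1.057.}\tag{20}$$

## V. Finite cell

In [4] the square cell was approximated by its inscribed circle. We now take any bounded convex cell $\Omega$ and let $P\to\infty$, so that $R_V\to0$.

Write the Dirichlet Green function as $[h(\mathbf r,\mathbf r')-\ln|\mathbf r-\mathbf r'|]/(2\pi)$. Let $r_\Omega$ be the maximum of the conformal radius $e^{h(\mathbf r,\mathbf r)}$. The maximum principle and comparison with a supporting half-plane give

$$\ln\operatorname{dist}(\mathbf r,\partial\Omega)\le h(\mathbf r,\mathbf r')\le\ln\big[|\mathbf r-\mathbf r'|+2\operatorname{dist}(\mathbf r,\partial\Omega)\big].\tag{21}$$

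A scaled ground state $u_P\ge0$ of the cell minimizes $H-I+\ln R_V$, where $I=\iint h\,|u|^2|u|^2$. Testing with a cut-off copy of $u_*$, placed where the conformal radius is largest, gives

$$\limsup\,(H-I)[u_P]\le H_*-\ln r_\Omega .$$

By (21), $I$ is bounded above, and hence so is $H[u_P]$. Optimizing $H\ge H_*$ over dilations gives $W\ge H_*-\frac12-\frac12\ln2K$, so $K[u_P]$ is bounded. The Sobolev inequality then bounds the negative part of $W$, and therefore its positive part is bounded too.

It follows that $\int\ln(1+|\xi|)u_P^2$ is bounded after a translation. A subsequence converges weakly in $H^1$ and strongly in $L^2\cap L^4$. In the original variables the beam shrinks to a point, so (21) and the interior continuity of $h$ give $\limsup I\le\ln r_\Omega$.

By lower semicontinuity the limit minimizes $H$, so it is a translate of $u_*$. Moreover $H\to H_*$, $K\to1/2$ and $I\to\ln r_\Omega$. By (21), the last limit keeps the beam away from the wall.

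The potential in the cell, minus the eigenvalue, is at least $2\ln|\xi|*u_P^2-C$. It is thus bounded below and exceeds 1 outside a fixed disc, uniformly in $P$. By (21) it is also locally bounded. Elliptic estimates and the maximum principle now give uniform convergence and uniform exponential decay. Hence (11) and (17) hold in the cell for all sufficiently large $P$.

The eigenvalue in the cell is $2(H-I+\ln R_V)-K$. The propagation constant is therefore

$$\boxed{\mu=\frac P{16\pi}\left[\ln\frac{Pr_\Omega^2}{16\pi}-\epsilon+o(1)\right],}\tag{22}$$

with $\epsilon$ enclosed by (16).

For the square $|x|,|y|\le d$, the function $h(\mathbf r,\mathbf r)$ is concave [22], so by symmetry it is largest at the center. The Schwarz–Christoffel map gives $r_\Omega=8\sqrt\pi\,d/\Gamma(1/4)^2\approx1.0787d$. The phase equation of [4] gives (22) with $d$ in place of $r_\Omega$, and with $\frac12+\ln2-\gamma\approx0.6159$ in place of $\epsilon$. It thus underestimates the square bracket by about 0.16, mostly because of the cell shape.

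## VI. Conclusions

We have compared the AS and VA approximations with the exact highly nonlocal soliton by means of proved bounds.

| Quantity | AS | VA | Exact soliton |
|---|---|---|---|
| Amplitude $A/A_V$ | 1.414 | 1 | 1.035 to 1.049 |
| Rms width $R/R_V$ | 0.707 | 1 | 1.004 to 1.012 |
| Period $\Lambda/\Lambda_V$ | 0.5 | 1 | 1.025 to 1.057 |
| Constant $\epsilon$ in (22) | undetermined | 0.6159 | 0.6045 to 0.6052 |

The advantage of VA seen in the simulations of [4] is now proved. VA nevertheless underestimates the amplitude, the width and the period, and these errors persist at infinite nonlocality. The exact period is more than 2.05 times the AS value. The closed-form beam (15) has amplitude $1.046A_V$ and width $1.008R_V$, both inside the exact intervals.

The period bound is proved for the thick-cell equation (2). The other results extend to convex cells at large power, although we have not estimated the rate of convergence.
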